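\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)},topsep=2pt,itemsep=0pt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
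\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\textbf{Primitive representations of minimal extensions\\[4pt] of finite groups}}\\[18pt]
\begin{minipage}{0.82\textwidth}\small
Building on work of Feit and Tits (1978), Harper and Liebeck (2024) showed that, below a certain dimension, the primitive projective representations of a minimal extension of a finite simple group $G$ all come from $G$. We classify the primitive projective representations, in every dimension, of the minimal extensions of an arbitrary finite group, in terms of representations of the group itself. This yields the optimal bound. We evaluate it for all simple groups of Lie type in characteristic $2$ other than the Tits group, for $\PSL_2(q)$, and for infinitely many alternating groups. We also find the optimal bound for characteristically simple groups.
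\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an algebraically closed field $k$. A surjection of finite groups $\gamma\colon H\to G$ is a \emph{minimal extension} of $G$ if no proper subgroup of $H$ maps onto $G$, or equivalently if $\ker\gamma\leq\Phi(H)$. It is \emph{proper} if $\ker\gamma\neq1$. A projective representation $\lambda\colon H\to\PGL_m(k)$ \emph{factors through} $G$ if $\ker\gamma\leq\ker\lambda$. We call $\lambda$ \emph{primitive} if it is irreducible and has no system of imprimitivity (we allow $m=1$).

For a nonabelian simple group $G$, write $R_k(G)$ and $P(G)$ for the least degrees of a nontrivial projective representation and of a nontrivial permutation representation. Let $n_G$ be the least $n$ such that $G$ is an irreducible subgroup of $\Sp_{2n}(2)$. Feit and Tits \cite{FT} studied the representations of least dimension of the extensions of $G$, and their work was completed by Kleidman and Liebeck \cite{KL89}. Our starting point is the following generalisation \cite[Theorem~1]{HL}.

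\begin{theorem*}[Harper \& Liebeck, 2024]
A primitive projective representation of dimension $m$ of a minimal extension of a nonabelian simple group $G$ factors through $G$ if $\ch k=2$ or $m<2^{n_G}$.
\end{theorem*}

We remove the hypotheses on both $G$ and $m$. To do so we must describe the representations that do not factor through $G$.

Let $V$ be a \emph{symplectic} $\F_2G$-module, that is, one with a nondegenerate invariant alternating form $\beta$, and write $\dim V=2n$. Let $E(V)=4\circ2^{1+2n}$ be the group of symplectic type with central quotient $V$ and commutator map $(-1)^\beta$, and let $A(V)$ be the group of its automorphisms that centralise its centre. By \cite[Section~2]{FT}, there is an exact sequence
\begin{equation}\label{eq:A}
1\to V\to A(V)\to\Sp(V)\to1,
\end{equation}
and if $\ch k\neq2$, then $A(V)$ is the image in $\PGL_{2^n}(k)$ of the normaliser of the irreducible subgroup $E(V)\leq\GL_{2^n}(k)$. Pulling back along $G\to\Sp(V)$ gives an extension $G_V$ of $G$ by $V$ and a projective representation $\omega_V\colon G_V\to\PGL_{2^n}(k)$.

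We call $V$ \emph{split} or \emph{nonsplit} according as $G_V\to G$ splits or not. For irreducible $V$ this does not depend on $\beta$ (Lemma~\ref{lem:form}). Let $\NS(G)$ be the set of nonsplit irreducible symplectic $\F_2G$-modules, up to isomorphism.

\begin{theorem}\label{thm:main}
Let $G$ be any finite group, let $\gamma\colon H\to G$ be a minimal extension, and let $\lambda$ be a primitive projective representation of $H$ over $k$.
\begin{enumerate}
\item If $\ch k=2$, then $\lambda$ factors through $G$.
\item If $\ch k\neq2$, then there are an orthogonal sum $V$ of distinct members of $\NS(G)$ (possibly $V=0$), a primitive projective representation $\rho$ of $G$, and an isomorphism of extensions $H/(\ker\gamma\cap\ker\lambda)\cong G_V$ under which $\lambda$ is equivalent to $\omega_V\otimes\rho$.
\end{enumerate}
Conversely, if $\ch k\neq2$, then for all such $V$ and $\rho$ the extension $G_V\to G$ is minimal, and $\omega_V\otimes\rho$ is primitive and faithful on $V$.
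\end{theorem}

So the invariant that should replace $n_G$ is
\[
e_G=\min\{\tfrac12\dim V\mid V\in\NS(G)\},
\]
where the minimum of the empty set is $\infty$. The next result is immediate.

\begin{maincor}\label{cor:optimal}
Let $G$ be a finite group and let $\ch k\neq2$. Among the primitive projective representations of minimal extensions of $G$ that do not factor through $G$, the least dimension is exactly $2^{e_G}$. If $e_G=\infty$, there are no such representations.
\end{maincor}

For simple $G$ we have $e_G\geq n_G$. The difference can be large, and for some groups no bound on the dimension is needed.

\begin{theorem}\label{thm:alt}\quad
\begin{enumerate}
\item If $G=\PSL_2(q)$ with $q\geq5$ odd, then $e_G=\infty$.
\item Let $G=A_n$ with $n\geq23$. If $n\equiv4\pmod8$, then $e_G=\frac14(n-1)(n-4)$. Otherwise $e_G\geq\frac1{24}n(n-2)(n-7)$.
\end{enumerate}
\end{theorem}

For groups of Lie type in characteristic $2$ we find the exact value. Here $\PSL_n^-=\PSU_n$, and $\PSL_2(q)$ and $\PSL_4^\pm(q)$ appear as $\Sp_2(q)$ and $\Omega_6^\pm(q)$.

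\begin{theorem}\label{thm:lie}
Let $G\neq{}^2F_4(2)'$ be a simple group of Lie type over $\F_q$, with $q$ even.
\begin{enumerate}
\item If $G$ is $\PSL_2(4)$, $\PSL_3(2)$, $\PSL_4(2)$, $\Sp_4(2)'$, $G_2(2)'$ or $\Sz(8)$, then $e_G=\infty$.
\item If $G={}^3D_4(2)$, then $e_G=13$.
\item In every other case $2^{e_G}=q^{d/2}$, with $d$ as follows.
\end{enumerate}
\[
\begin{array}{|l|c||l|c|}
\hline
G&d&G&d\\ \hline
\Sp_{2n}(q),\ n\geq1&2n&{}^3D_4(q)&24\\
\Omega^\pm_{2n}(q),\ n\geq3&2n&F_4(q),\ {}^2F_4(q)&26\\
\PSL_n^\pm(q),\ n=3\text{ or }n\geq5&n^2-(2,n)&E_6^\pm(q)&78\\
\Sz(q)&4&E_7(q)&132\\
G_2(q)&6&E_8(q)&248\\ \hline
\end{array}
\]
\end{theorem}

\begin{example*}
For $G=A_n$ we have $n_G<n/2$, while $e_G$ is at least quadratic in $n$. For $G=E_7(q)$ with $q$ even, the bound $2^{n_G}=q^{28}$ becomes $q^{66}$. For $G=\PSU_n(q)$ with $q$ even, $n\geq5$ and $(n,q+1)=1$, we have $2^{n_G}\leq q^n$ but $2^{e_G}\geq q^{(n^2-2)/2}$.
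\end{example*}

Dropping primitivity, we get a sharp form of \cite[Corollary~2]{HL}.

\begin{maincor}\label{cor:irred}
Let $G$ be a nonabelian simple group. Put $m_G=P(G)$ if $\ch k=2$ and $m_G=\min\{P(G),2^{e_G}\}$ otherwise. Every irreducible projective representation of dimension less than $m_G$ of a minimal extension of $G$ factors through $G$. This bound is optimal whenever some subgroup of index $P(G)$ has a nontrivial homomorphism to $k^\times$.
\end{maincor}

Finally, let $G=T^\ell$ with $T$ nonabelian simple. By \cite[Theorem~4]{HL}, a faithful primitive projective representation of a proper minimal extension of $G$ has dimension at least $\ell\cdot2^{n'_T}$, for a certain $n'_T\leq n_T$. The true bound is exponential in $\ell$. Let $t_T$ be the least value of $2n^2f$ such that $T$ is an absolutely irreducible subgroup of $\Sp_{2n}(2^f)$ preserving no nonzero quadratic form (or $\infty$ if there is none).

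\begin{theorem}\label{thm:power}
Let $T$ be a nonabelian simple group, let $\ell\geq2$ and let $\ch k\neq2$. Put $\mu=\min\{R_k(T),2^{n_T}\}$. The least dimension of a faithful primitive projective representation of a proper minimal extension of $T^\ell$ is exactly
\[
\min\{2^{e_T}\mu^{\ell-1},\ 2^{t_T}\mu^{\ell-2}\}.
\]
\end{theorem}

\begin{example*}
Let $T=A_5$ and $k=\C$, so $\mu=2$, $e_T=\infty$ and $t_T=4$. No proper minimal extension of $T$ has a faithful primitive projective representation. For $\ell\geq2$, some proper minimal extension of $T^\ell$ does have one, and the least dimension is $2^{\ell+2}$.
\end{example*}

The proof of Theorem~\ref{thm:main} develops the method of \cite{FT,HL}, which combines Clifford's tensor factorisation \cite{Cl} with groups of symplectic type. Most of our work goes into deciding over which subgroups \eqref{eq:A} splits. For the full symplectic and orthogonal groups this was done by Griess \cite{Gr}; see \cite{Ga} for a recent generalisation. The entries of the table with $2^{n_G}<R_{\C}(G)$ also follow from \cite{FT,KL89}. We do not evaluate $e_G$ for simple groups beyond those in Theorems~\ref{thm:alt} and~\ref{thm:lie}.

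\section{Preliminaries}

Groups act on the left. Throughout, $F$ is a finite field of characteristic $2$, with absolute trace $\Tr$.

\subsection{The extension class}

A symplectic $FG$-module $(V,\beta)$ is a symplectic $\F_2G$-module under $\Tr\beta$. We write $c(V)\in H^2(G,V)$ for the class of $G_V$. In particular, irreducible modules outside the principal block are split.

\begin{lemma}\label{lem:form}
Let $(V,\beta)$ be an irreducible symplectic $\F_2G$-module and let $F=\End_G(V)$. All nonzero invariant alternating forms on $V$ are equivalent under $F^\times$. If $V$ is nonsplit, then $\beta$ is the trace of an invariant alternating $F$-bilinear form.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism of $F$ given by taking adjoints. The invariant symmetric forms are $\beta(ax,y)$ with $a=a^\sigma$. Squaring and the norm map are surjective, so $a=b^\sigma b$ for some $b$, and then $\beta(ax,y)=\beta(bx,by)$.

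If $\sigma\neq1$, choose $a\neq1$ with $a^\sigma a=1$. This is a fixed-point-free isometry of odd order, so $H^2(G\times\langle a\rangle,V)=0$ and $V$ is split. If $\sigma=1$, the required form $\beta_F$ is defined by $\Tr(a\beta_F(x,y))=\beta(ax,y)$ for all $a\in F$.
\end{proof}

Thus $\NS(G)$ corresponds to a set of Galois classes of nontrivial self-dual absolutely irreducible modules. Recall that every such module is symplectic, by Fong's lemma.

Let $R$ be the Galois ring of characteristic $4$ with $R/2R=F$. Given a symplectic $F$-space $(V,\beta)$, let $L$ be a free $R$-module with an alternating form $\tilde\beta$ lifting it. The map $\Sp(L)\to\Sp(V)$ is onto, and its kernel consists of the elements $1+2X$ with $X\in\End_F(V)$ and $\beta(u,Xv)$ symmetric. For such $X$, define $\pi(X)\in V$ by
\[
\beta(v,Xv)=\beta(v,\pi(X))^2\quad\text{for all }v\in V.
\]
The following description of $A(V)$ is known \cite{GH,BCRR}.

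\begin{lemma}\label{lem:witt}
Reduction modulo $2$ lifts to a homomorphism $\Sp(L)\to A(V)$ with $1+2X\mapsto\pi(X)$.
\end{lemma}

\begin{proof}
The group $\Sp(L)$ acts on $L\times\Z/4$ with product $(x,a)(y,b)=(x+y,a+b+\Tr\tilde\beta(x,y))$, where the trace is to $\Z/4$. The quotient by the central subgroup $2L\times\{0\}$ is $E(V)$. On this quotient $1+2X$ sends $(x,a)$ to $(x,a+2\Tr\beta(x,Xx))$. This is conjugation by $\pi(X)$, since $\Tr\beta(x,Xx)=\Tr\beta(x,\pi(X))$.
\end{proof}

So if we choose lifts $\tilde g\in\Sp(L)$ for $g\in G$ and write $\tilde g\tilde h=(1+2X(g,h))\widetilde{gh}$, then $c(V)$ is the class of $\pi(X(g,h))$.

\begin{corollary}\label{cor:c}
Let $V$ be a symplectic $FG$-module.
\begin{enumerate}
\item Whether $V$ is split is unaffected by extending $F$.
\item If a subgroup of $G$ has a nonsplit nondegenerate submodule in $V$, then $V$ is nonsplit.
\item If $W=W^\perp$ is a submodule, then $c(V)$ lies in the image of $H^2(G,W)$.
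\item Suppose that a subgroup of $\Sp(L)$ maps onto the image of $G$, with a kernel of smaller order than every nonzero $\F_2G$-submodule of $V$. Then $V$ is split.
\end{enumerate}
\end{corollary}

\begin{proof}
The cocycle above is compatible with restriction, orthogonal sums and extension of scalars, and the last is injective on cohomology. This gives (i) and (ii). For (iii), choose the $\tilde g$ to stabilise a Lagrangian summand of $L$ lifting $W$. Then $X(g,h)$ preserves $W$, so $\pi(X(g,h))\in W^\perp$. In (iv), the image of the kernel under $\pi$ is an $\F_2G$-submodule, so it is zero.
\end{proof}

For the next result we use matrices. Let $J$ be the inverse of the Gram matrix of $\tilde\beta$, so $\Sp(L)=\{g\mid gJg^\tp=J\}$. For a symmetric matrix $S$ over $F$, let $\Delta(S)$ be the column of square roots of its diagonal entries. Then $\Delta$ is additive and
\[
\pi(X)=\Delta(XJ),\quad \Delta(gSg^\tp)=g\Delta(S),\quad \Delta(S\otimes S')=\Delta(S)\otimes\Delta(S'),\quad \Delta(J)=0.
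\]
Write $J=B-B^\tp$ and put $s(g)=gBg^\tp+B$, a symmetric matrix over $F$. As $s(gh)=s(g)+gs(h)g^\tp$, the map $\Delta\circ s$ defines a class $\kappa(V)\in H^1(G,V)$. This is the familiar obstruction to an invariant quadratic form polarising to $\beta$ (compare \cite{SW}). Indeed, it vanishes just when adding some diagonal matrix to $B$ gives an invariant quadratic form on $V^*\cong V$.

\begin{proposition}\label{prop:tensor}
For $i=1,2$, let $V_i$ be a symplectic $FG_i$-module. For the group $G_1\times G_2$, the class $c(V_1\otimes V_2)$ is the cross product $\kappa(V_1)\times\kappa(V_2)$.
\end{proposition}

\begin{proof}
The matrix $J=(J_1+2B_1^\tp)\otimes J_2$ is alternating, because its first factor is symmetric. We use it to define the lift $L$ of $V_1\otimes V_2$. For $(g,h)\in G_1\times G_2$, the matrix $\tilde g\otimes\tilde h$ transforms $J$ into $J+2s_1(g)\otimes J_2$. Define $Y_g$ over $F$ by $Y_gJ=s_1(g)\otimes B_2$. Then $Y_gJ+(Y_gJ)^\tp=s_1(g)\otimes J_2$, so $(1+2Y_g)(\tilde g\otimes\tilde h)\in\Sp(L)$. With these lifts, $X=X((g,h),(g',h'))$ satisfies
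\begin{align*}
XJ={}&s_1(g)\otimes B_2+gs_1(g')g^\tp\otimes hB_2h^\tp+s_1(gg')\otimes B_2\\
&+X_1(g,g')J_1\otimes J_2+J_1\otimes X_2(h,h')J_2.
\end{align*}
The first line equals $gs_1(g')g^\tp\otimes s_2(h)$, and $\Delta$ kills the second. Hence $\pi(X)=g\Delta(s_1(g'))\otimes\Delta(s_2(h))$, which represents the cross product.
\end{proof}

\subsection{Tests for splitting}

If $\ch k\neq2$, then a central extension of a symplectic $\F_2$-space $V$ by $k^\times$ with commutator map $(-1)^\beta$ has the form $k^\times E(V)$, where $E(V)$ consists of the elements of order dividing $4$. So $A(V)$ is its group of automorphisms centralising $k^\times$.

\begin{lemma}\label{lem:heis}
Let $V$ be a symplectic $\F_2G$-module. Suppose that $G$ acts on a group $E$ with an invariant central subgroup $Z$ such that $E/Z\cong V$. Suppose also that $\chi\colon Z\to\C^\times$ is an invariant character with $\chi([x,y])=(-1)^{\beta(x,y)}$. Then $V$ is split.
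\end{lemma}

\begin{proof}
The group $G$ acts on the pushout of $E$ along $\chi$, centralising $\C^\times$.
\end{proof}

For irreducible $V$, Lemma~\ref{lem:form} shows that it is enough for $\chi$ to be invariant and nontrivial on $[E,E]$.

\begin{lemma}\label{lem:lift}
Let $V$ be a nontrivial absolutely irreducible $FG$-module. Suppose that $V$ is the reduction of an ordinary character of $G$, or of a double cover of $G$, with indicator $-1$ and with field of values unramified at $2$. Then $V$ is split, provided that it is faithful.
\end{lemma}

\begin{proof}
A division algebra over a local field has an unramified splitting field, so the character is afforded over an unramified extension of $\Q_2$. As $V$ is irreducible, there is one invariant lattice up to scaling, so the invariant alternating form can be scaled to be unimodular on it. Reduce modulo $4$ and apply Corollary~\ref{cor:c}(i),(iv), with a kernel of order at most $2$.
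\end{proof}

Our test for nonsplitting is in the spirit of \cite{Gr}.

\begin{lemma}\label{lem:fixed}
Let $V$ be a split symplectic $FG$-module and let $z\in V$ be fixed by $G$.
\begin{enumerate}
\item There is a homomorphism $\varphi\colon G\to\F_2$ such that $\varphi(g)=\Tr\beta(w,z)$ whenever $g^r=1$ and $z=w+gw+\dots+g^{r-1}w$.
\item If every $g\neq1$ in $G$ is an involution with $z=w_g+gw_g$ for some $w_g$, then $g\mapsto\beta(w_g,z)$, with $1\mapsto0$, is a homomorphism $G\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ act on $E(V)$, and define $\varphi$ by $g(\hat z)=(-1)^{\varphi(g)}\hat z$ for any lift $\hat z$ of $z$. In (i) we may take $\hat z=\hat w\,g(\hat w)\cdots g^{r-1}(\hat w)$, and then $g(\hat z)=\hat w^{-1}\hat z\hat w$. For (ii), apply (i) to $az$ to see that $\Tr(a^2\beta(w_g,z))$ is additive in $g$ for every $a\in F$.
\end{proof}

We recall the natural module for $\Sz(q)$, where $\theta=\sqrt{2q}$. It has a symplectic basis $v_1,\dots,v_4$ with $\beta(v_1,v_4)=\beta(v_2,v_3)=1$. A Sylow $2$-subgroup consists of elements $g=(a,b)$, for $a,b\in\F_q$, with $gv_1=v_1$ and
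\begin{equation}\label{eq:sz}
gv_2=v_2+av_1,\quad gv_3=v_3+a^\theta v_2+(a^{1+\theta}+b)v_1,\quad gv_4=v_4+av_3+bv_2+(a^{2+\theta}+ab+b^\theta)v_1.
\end{equation}
Its centre is $\{(0,b)\}$, and $(a,b)^2=(0,a^{1+\theta})$.

\begin{corollary}\label{cor:nonsplit}
The following modules are nonsplit.
\begin{enumerate}
\item The natural modules for $\SL_2(q)$ with $q\geq8$ even, and for $\Sz(q)$ with $q\geq32$.
\item The natural module for $\Omega_6^-(2)$.
\item The space $M_2(F)$ with form $\tr(xy)+\tr(x)\tr(y)$, for a four-group in $\SL_2(F)$ acting by conjugation.
\item The $26$-dimensional module for ${}^3D_4(2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Lemma~\ref{lem:fixed}(i) for part (ii), and Lemma~\ref{lem:fixed}(ii) for the rest.

(i) For the transvections $v_2\mapsto v_2+bv_1$ in $\SL_2(q)$, take $z=v_1$ and $w_g=b^{-1}v_2$, giving the function $b^{q-2}$. For the elements $(0,b)$ of $\Sz(q)$, take $z=v_2$ and $w_g=b^{-1}v_4+b^{\theta-2}v_3$, giving $b^{\theta-2}$. Both exponents are less than $q$ and neither is a power of $2$, so neither function is additive.

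(ii) Write $V=V_0\perp V_1$, where $V_1$ is a hyperbolic plane and $V_0$ is the even weight subspace of $\F_2^5$, with half the weight as quadratic form. Let $g\in\Omega_6^-(2)$ act as $(1\,2\,3\,4)$ on $V_0$ and as a reflection on $V_1$. With $w=(1,0,0,0,1)$ and $r=4$, we get the singular vector $z=(1,1,1,1,0)$ and $\beta(w,z)=1$. But the stabiliser $2^4{:}A_5$ of $z$ is perfect.

(iii) We may assume that the elements have the form $I+bE_{12}$. Take $z=I$ and $w_g=b^{-1}E_{21}+E_{11}$. Then $\beta(w_g,z)=1$ for all three involutions.

(iv) Over $\F_8$ the module is the simply connected Lie algebra of type $D_4$ modulo its centre. Let $\alpha_2$ be the central simple root, so that $h_{\alpha_1},h_{\alpha_3},h_{\alpha_4}$ have a common image $z$. Consider the group of order $8$ of elements $g=x_{\alpha_1}(b)x_{\alpha_3}(b^2)x_{\alpha_4}(b^4)$, and put
\[
w_g=h_{\alpha_2}+b^{-1}e_{-\alpha_1}+b^{-2}e_{-\alpha_3}+b^{-4}e_{-\alpha_4}.
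\]
Then $w_g+gw_g=3z=z$ and $\beta(w_g,z)=1$ for all $g\neq1$.
\end{proof}

\section{Proofs}

\subsection{The classification and its consequences}

We will use the following observation twice. An irreducible imprimitive representation of $H$ has a system of imprimitivity whose block stabilisers are maximal subgroups, and $\Phi(H)$ fixes every block of that system.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $N=\ker\gamma$. Passing to a quotient, we may assume that $N\cap\ker\lambda=1$. Let $\tilde H$ and $\tilde N$ be the full preimages in $\GL_m(k)$ of $\lambda(H)$ and $\lambda(N)$, so $\tilde N/k^\times=N$. By primitivity, every abelian normal subgroup of $\tilde H$ is scalar.

As $N\leq\Phi(H)$, the group $\tilde N$ is nilpotent, of class $c$ say. If $c\geq3$, then the $(c-1)$th term of its lower central series is abelian and noncentral, which is impossible. So $c\leq2$. Also $Z(\tilde N)=k^\times$, so $N$ is abelian. Commutators give a $G$-invariant alternating pairing $N\times N\to k^\times$, and no nontrivial invariant subgroup is totally isotropic. Hence every invariant subgroup $U$ satisfies $U\cap U^\perp=1$, and so $N=U\times U^\perp$. Therefore
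\[
N=V_1\perp\dots\perp V_s,
\]
where $V_i$ is a nondegenerate irreducible $\F_{r_i}G$-module for a prime $r_i\neq\ch k$.

Let $A_i$ be the group of automorphisms of the preimage of $V_i$ in $\tilde N$ that centralise $k^\times$. It is an extension of $\Sp(V_i)$ by $V_i$, and it splits if $r_i$ is odd \cite[(2.2), (2.3)]{FT}. Conjugation gives a map $H\to A_i$ which is the identity on $V_i$ and kills $V_i^\perp$. So $H/V_i^\perp$ is the pullback of $A_i$ to $G$. This is a proper minimal extension of $G$, so it does not split. Thus $r_i=2$ and $V_i\in\NS(G)$. In particular $N=1$ if $\ch k=2$, which proves (i).

Now let $\ch k\neq2$. If $V_i\cong V_j$ with $i\neq j$, then Lemma~\ref{lem:form} gives a $G$-isometry between them. Its graph is totally isotropic, as the pairing takes values $\pm1$. So the $V_i$ are distinct. Put $V=N$. Then $\tilde N=k^\times E(V)$, and conjugation together with $\gamma$ gives an isomorphism $H\to G_V$.

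As the pairing is nondegenerate, $\tilde N$ spans a full matrix algebra of dimension $|V|$. So we can write $k^m=X\otimes Y$ with this algebra equal to $\End(X)\otimes1$. Each element of $\tilde H$ normalises the algebra, and so has the form $a\otimes b$. The first factors give $\omega_V$. The second give a projective representation $\rho$ that is trivial on $N$. An invariant subspace or a system of imprimitivity for $\rho$ would give one for $\lambda$, so $\rho$ is primitive. This proves (ii).

For the converse, let $V=V_1\perp\dots\perp V_s$ with distinct $V_i\in\NS(G)$. Suppose that $K<G_V$ maps onto $G$. Then $K\cap V$ is a proper submodule, so it lies in some $V_i^\perp$. The image of $K$ in $G_V/V_i^\perp=G_{V_i}$ is then a complement to $V_i$, a contradiction. So $G_V$ is minimal.

Finally, $V$ acts faithfully and irreducibly on $X$, so the $V$-invariant subspaces of $X\otimes Y$ are those of the form $X\otimes Y'$. Hence $\omega_V\otimes\rho$ is irreducible. If it were imprimitive, then since $V\leq\Phi(G_V)$ it would have a system of blocks $X\otimes Y_j$, and $\rho$ would be imprimitive.
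\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:irred}]
By the observation above, an irreducible imprimitive representation of a minimal extension of $G$ has dimension at least $P=P(G)$. So the first claim follows from Theorem~\ref{thm:main}. By Corollary~\ref{cor:optimal}, it remains to find an irreducible representation of dimension at most $P$ that does not factor through $G$.

Let $K\leq G$ have index $P$ and a linear character of prime order $r\neq\ch k$. Induction embeds $G$ in $C_r\wr S_P$. Choose $a$ with $r^a>|G|$, and let $H$ be minimal among the subgroups of the monomial group $C_{r^a}\wr S_P\leq\GL_P(k)$ whose image in $C_r\wr S_P$ is $G$. Then $H\to G$ is a minimal extension with diagonal kernel $N$, and $H$ is perfect.

The preimage of $K$ acts on the first coordinate through a subgroup of $C_{r^a}$ that maps onto $C_r$, hence through $C_{r^a}$. So $N$ acts there by a character $\nu$ of order at least $r^a/|K|>P$. Take a composition factor of the $H$-module $k^P$ in which $\nu$ occurs. If $N$ acted on it by scalars, then taking determinants would show that $\nu$ has order at most $P$. So this factor is as required.
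\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:power}]
If $e_T>n_T$, then $T$ has a faithful split module of dimension $2n_T$, so $R_k(T)\leq2^{n_T}$. Hence in all cases $\mu=\min\{R_k(T),2^{e_T}\}$. A module $W$ attaining $t_T=2n^2f$ has field of definition $\F_{2^f}$, so it is irreducible over $\F_2$. Thus $n_T\leq nf$ and $2^{t_T}\geq\mu^2$.

Let $G=T^\ell$ and $U\in\NS(G)$, and write $\End_G(U)=\F_{2^f}$. Over this field $U=W_1\otimes\dots\otimes W_\ell$, where the $W_i$ are absolutely irreducible, and self-dual by Lemma~\ref{lem:form}. Since $H^2(G,U)\neq0$, the K\"unneth formula shows that at most two $W_i$ are nontrivial. If just one is, then it is nonsplit for $T$, so $|U|^{1/2}\geq2^{e_T}$. If two are, of dimensions $2n_1\leq2n_2$, then by Proposition~\ref{prop:tensor} neither has a nonzero invariant quadratic form. So $|U|^{1/2}=2^{2n_1n_2f}\geq2^{t_T}$.

By Theorem~\ref{thm:main}, we must minimise $|V|^{1/2}\dim\rho$, subject to $V\neq0$ and to $\omega_V\otimes\rho$ being faithful. Faithfulness means that every simple factor of $G$ acts nontrivially on $V$ or in $\rho$. Now $\rho$ is a tensor product of irreducible projective representations $\rho_i$ of the simple factors. Fix one summand of $V$. It involves one factor and contributes at least $2^{e_T}$, or involves two and contributes at least $2^{t_T}$. The other summands and $\rho$ contribute at least $\mu$ for each remaining factor. This proves the lower bound.

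To attain it, start with a smallest member of $\NS(T)$ for the first factor, or with $W\otimes W$ for the first two. The latter lies in $\NS(G)$ by Proposition~\ref{prop:tensor}. If $\mu=2^{e_T}$, add a smallest member of $\NS(T)$ for each remaining factor. Otherwise, take $\rho_i$ of dimension $R_k(T)$ for each remaining factor. Let all other $\rho_i$ be trivial.

We must check that $\rho$ is primitive. Suppose that it has a system of imprimitivity with maximal block stabiliser $M$. Either $M$ contains all the simple factors but one and has index at least $P(T)$, or it contains all but two and has index $|T|$. The factors inside $M$ fix every block. So the number of blocks is at most $R_k(T)<P(T)$ in the first case, and at most $R_k(T)^2<|T|$ in the second. Both are contradictions.
\end{proof}

\subsection{Alternating groups and $\PSL_2(q)$}

Write $D^\nu$ for the irreducible $\F_2S_n$-module labelled by the partition $\nu$. For $n\geq7$, the modules $D^{(n-1,1)}$ and $D^{(n-2,2)}$ are absolutely irreducible for $A_n$, and $2\dim D^{(n-2,2)}$ equals
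\begin{equation}\label{eq:dim}
n^2-5n+4,\quad n^2-3n-2,\quad n^2-5n+2,\quad n^2-3n
\end{equation}
for $n\equiv0,1,2,3\pmod4$ respectively (see \cite[Table~I]{KMT}).

\begin{proposition}\label{prop:alt}
Let $G=A_n$ with $n\geq8$. Then $D^{(n-1,1)}$ is split, and $D^{(n-2,2)}$ is nonsplit if and only if $n\equiv4\pmod8$.
\end{proposition}

\begin{proof}
For a finite set $\Omega$, let $C(\Omega)$ be the group generated in the complex Clifford algebra by $i$ and anticommuting involutions $e_x$ for $x\in\Omega$. Then $C(\Omega)/\langle i\rangle$ is the space of subsets of $\Omega$, with commutator form $\beta(x,y)=|x||y|+|x\cap y|$. For $\Omega=\{1,\dots,n\}$, the even part of $C(\Omega)$ has central quotient $D^{(n-1,1)}$, and $G$ centralises its centre. So Lemma~\ref{lem:heis} gives the first claim.

Now let $n$ be even, let $\Omega$ be the edge set of the complete graph on $\{1,\dots,n\}$, and put $C=C(\Omega)$ and $M=C/\langle i\rangle$. The radical $M^\perp$ is $\langle\Omega\rangle$ if $n\equiv2\pmod4$, and zero otherwise. For a sign $\eta$, put $e_{lj}=\eta e_{jl}$ for $j<l$, and define the \emph{$\eta$-action} of $G$ on $C$ by $ge_{jl}=e_{gj,gl}$. Let $\zeta=1$ if $n\equiv2\pmod4$ and $\zeta=i$ otherwise, and put
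\[
t_j=\zeta(-1)^j\prod_{l\neq j}e_{jl},
\]
with $l$ increasing. The $t_j$ are commuting involutions, and $gt_j=t_{gj}$ for $g\in G$.

Each edge occurs twice in the word $t_1\cdots t_n$, and each pair of edges whose occurrences interlace contributes a sign. There is one such pair of disjoint edges for each $4$-set of vertices, and two such pairs of adjacent edges for each $3$-set. Hence
\[
t_1\cdots t_n=\varepsilon,\quad\text{where }\varepsilon=(-1)^{\binom{n+1}2+\binom n4}\eta^{\binom n2}.
\]
We can choose $\eta$ with $\varepsilon=1$ unless $n\equiv4\pmod8$, in which case $\varepsilon=-1$ for both signs.

Let $\hat U=\langle i,t_1,\dots,t_n\rangle$. Its image $U\leq M$ has dimension $n-1$ and consists of the complete bipartite graphs on the $n$ vertices. The characters $\chi$ of $\hat U$ with $\chi(i)=i$ correspond to the choices of signs $\chi(t_j)$ with product $\varepsilon$. Put $D=U^\perp/(U+M^\perp)$. The composition factor $D^{(n-2,2)}$ of $M$ has dimension greater than $n$, so it occurs in $D$. By \eqref{eq:dim}, it equals $D$.

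If $\varepsilon=1$, take all $\chi(t_j)=1$ and extend $\chi$ to $Z=\hat UZ(C)$. This character is invariant, since the perfect group $G$ centralises $Z(C)$. So Lemma~\ref{lem:heis}, applied to $C_C(Z)$, shows that $D$ is split. For either value of $\varepsilon$, taking $\chi(t_j)=1$ for $j<n$ shows that $D$ is split for $A_{n-1}$. The restriction of $D$ to $A_{n-1}$ is $D^{(n-3,2)}$, by the same comparison of dimensions. This deals with all odd degrees.

It remains to treat $n\equiv4\pmod8$. The group $\Gamma=G_M$ acts on $C=E(M)$. Its subgroup $M$ is transitive on the characters $\chi$ above, with stabiliser $U^\perp$. The action of $\Gamma_\chi$ on $C_C(\hat U)/\ker\chi=E(D)$ identifies $\Gamma_\chi/U$ with $G_D$. So if $D$ is split, then some complement to $M/U$ in $\Gamma/U$ fixes one of the characters. The two $\eta$-actions give complements. Neither fixes a character, since an even number of equal signs cannot have product $-1$. We finish by showing that every complement is conjugate to one of these two.

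They are not conjugate to each other. Indeed, $y=e_{12}e_{23}e_{31}e_{45}e_{56}e_{64}$ has image in $U^\perp$, and $(1\,2)(7\,8)$ sends $y$ to $-\eta y$ in the $\eta$-action. This sign is unchanged if the acting element is multiplied by an element of $U$ or conjugated by an element of $M$.

So it suffices to prove that $|H^1(G,M/U)|\leq2$. For $A_{n-1}$, the module $M/U$ is the permutation module on pairs, so $|H^1(A_{n-1},M/U)|=2$ by Shapiro's lemma. We claim that restriction to $A_{n-1}$ is injective on $H^1$. Take an affine action of $G$ on $M/U$ in which $A_{n-1}$ fixes a point $p_n$, and put $p_{gn}=gp_n$. The vector $p_j+p_l$ is fixed by the pointwise stabiliser of $\{j,l\}$. Hence it is the image of $a\{jl\}+b\Omega$ for some $a,b\in\F_2$, independent of $j$ and $l$. Summing over a triangle $\tau$ gives $a\tau+b\Omega\in U$. None of $\tau$, $\Omega$ and $\tau+\Omega$ is bipartite, so $a=b=0$. Thus $G$ fixes $p_n$, as claimed.
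\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alt}]
(i) By \cite{Bu}, the principal $2$-block has two nontrivial irreducible modules, of dimension $(q-1)/2$. If $q\equiv3\pmod4$, they are not self-dual. If $q\equiv1\pmod4$, they are the reductions of the Weil characters of $\SL_2(q)$ of that degree, which have indicator $-1$ and values in $\Q(\sqrt q)$. Now apply Lemmas~\ref{lem:form} and~\ref{lem:lift}.

(ii) For $n\geq23$, every $D^\nu$ other than $D^{(n)}$, $D^{(n-1,1)}$ and $D^{(n-2,2)}$ has dimension at least $\frac16n(n-2)(n-7)$; see \cite{BK,Mu}. Its constituents for $A_n$ have at least half this dimension, which exceeds $\dim D^{(n-2,2)}$. The result follows from Proposition~\ref{prop:alt} and \eqref{eq:dim}.
\end{proof}

\subsection{Groups of Lie type in characteristic $2$}

We begin with three small groups. Their irreducible modules are listed in \cite{MA}.

\begin{lemma}\label{lem:sz}
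If $G=\Sz(8)$, then $e_G=\infty$.
\end{lemma}

\begin{proof}
Let $F=\F_8$. Up to Galois conjugacy, the nontrivial irreducible $FG$-modules have dimensions $4$, $16$ and $64$, and the last is projective. The second is irreducible over $\F_2$. It is the restriction of the Weyl module for $\Sp_4$ whose highest weight is the sum of the fundamental weights. In characteristic zero this Weyl module is symplectic, so we get a map $\Sp_4(R)\to\Sp_{16}(R)$. The kernel of $\Sp_4(R)\to\Sp_4(F)$ has order $8^{10}<8^{16}$, so the module is split by Corollary~\ref{cor:c}(iv).

Now let $V$ be the natural module \eqref{eq:sz}, with $\theta=4$, and let $W=\langle v_1,v_2\rangle$. Let $S$ be the Sylow $2$-subgroup, with centre $Z$. Its normaliser $B$ is generated by $S$ and the elements $\diag(t^5,t,t^6,t^2)$, which send $(a,b)$ to $(t^4a,t^6b)$. We record the action of this torus by weights modulo $7$. By Corollary~\ref{cor:c}(iii), it suffices to show that the connecting map $\partial\colon H^1(B,V/W)\to H^2(B,W)$ is onto.

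The map $(a,b)\mapsto(a^5+b)v_3+a^4v_4$ is a cocycle $S\to V/W$. Indeed, it is the image of $g\mapsto gv_3-v_3$ under the $S$-isomorphism $W\to V/W$ with $v_j\mapsto v_{j+2}$. It commutes with the torus, so it gives a class for $B$. The image of this class under $\partial$ restricts to $v_1\neq0$ in $H^2(\langle(0,1)\rangle,W)=W$. So it is enough to prove that $\dim H^2(B,W)\leq1$.

We use the Lyndon--Hochschild--Serre spectral sequence for $Z\leq S$ with coefficients in $F$. Here $H^*(S/Z,F)=F[x_1,x_2,x_4]$, where $x_j=a^j$ has weight $4j$ and subscripts are read modulo $7$. As $(a,b)^2=(0,a^5)$, we have $H^*(Z,F)=F[y_1,y_2,y_4]$ with $d_2y_j=x_1x_2x_4/x_j$. It follows that $E_\infty^{2,0}$ has basis the $x_j^2$, of weights $1,2,4$. Also $E_\infty^{1,1}$ lies in the span of the $x_jy_j$, which have weight $0$.

Finally, $E_3^{0,2}$ has basis the $y_j^2$, and $E_3^{3,0}$ has basis the $x_j^3$. Transgression commutes with $\Sq^1$, and the $F$-linear extension of $\Sq^1$ sends $x_{2j}$ to $x_j^2$. So the image of $d_3$ contains $\Sq^1(x_jx_{2j})=x_{4j}^2x_{2j}+x_j^3$, which equals $x_j^3$ in $E_3^{3,0}$. Hence $E_\infty^{0,2}=0$. Thus weight $1$ occurs once in $H^2(S,F)$, and weight $5$ does not occur. These are the weights of $W$, so $\dim H^2(B,W)\leq1$.
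\end{proof}

\begin{lemma}\label{lem:small}
If $G=G_2(2)'$, then $e_G=\infty$. If $G={}^3D_4(2)$, then $e_G=13$.
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the Chevalley group scheme of type $G_2$ or $F_4$ respectively. By \cite{Gro}, the compact groups of these types have models over $\Z$, split over $\Z_2$, with groups of integral points $G_2(2)$ and ${}^3D_4(2).3$. So $G\leq\mathbf G(\Z_2)$, and being simple, $G$ embeds in $\mathbf G(\F_2)$.

We use the metaplectic double cover of $E_6(\Q_2)$, with its Steinberg generators. By \cite[Theorem~3.3]{Ka}, the subgroup $\Gamma_1$ generated by $x_\alpha(\Z_2)$ for $\alpha>0$, and by $x_\alpha(4\Z_2)$ and $h_\alpha(1+4\Z_2)$ for all $\alpha$, maps injectively to $E_6(\Q_2)$. The last two families generate a subgroup $\Gamma$ that maps onto the congruence subgroup of level $4$. So $\Gamma$ is normalised by $\Gamma_1$. It is also normalised by the $w_\alpha(1)$, which permute its generators. Factoring $\Gamma$ out of the preimage of $E_6(\Z_2)$ gives a central extension of $E_6(\Z/4)$ by $\{\pm1\}$. In it, $[h_\alpha(-1),h_{\alpha'}(-1)]$ is the Hilbert symbol $(-1,-1)_2=-1$ whenever $\alpha,\alpha'$ form a base of type $A_2$.

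Restrict this extension along $G_2<F_4<E_6$. The kernel of $\mathbf G(\Z/4)\to\mathbf G(\F_2)$ is the Lie algebra $\g$ over $\F_2$. Its preimage $E$ is nonabelian, since the long roots of $G_2$ form a subsystem $A_2$ of $E_6$. The group $\mathbf G(\Z/4)$, and hence $G$, acts on $E$.

Let $G=G_2(2)'$. The nontrivial irreducible modules in the principal block have dimensions $6$ and $14$. The first is split by Lemma~\ref{lem:lift}, since $G\cong\PSU_3(3)$ has a rational character of degree $6$ and indicator $-1$. The second is $\g$, which is split by Lemma~\ref{lem:heis}.

Let $G={}^3D_4(2)$. For $F_4(2)$, the module $\g$ has two composition factors. They are nonisomorphic, self-dual and of dimension $26$, and they have zero first cohomology (see \cite{JP,Cr}). We claim that one of them is split for $G$. Let $I$ be an irreducible submodule, with preimage $\hat I\leq E$. If $\hat I$ is nonabelian, apply Lemma~\ref{lem:heis} to $\hat I$. Otherwise $\hat I$ is central in $E$, because $\g/I\not\cong I^*$. It is then elementary abelian, since squaring is an invariant homomorphism $I\to\{\pm1\}$. As $H^1(F_4(2),I)=0$, it has an invariant character that is nontrivial on $-1$, and Lemma~\ref{lem:heis} applies to $\g/I$. This proves the claim.

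Let $M$ be this split factor. The irreducible $\F_2G$-modules of dimension at most $26$ have dimensions $1$, $24$ and $26$, with one of each. The last is nonsplit by Corollary~\ref{cor:nonsplit}(iv). So $G$ has composition factors of dimensions $24,1,1$ on $M$. As $M$ is self-dual, $G$ fixes a nonzero vector $z$. In the action on $E(M)$, the perfect group $G$ centralises the preimage of $\langle z\rangle$. Hence the $24$-dimensional module $z^\perp/\langle z\rangle$ is split by Lemma~\ref{lem:heis}, and $e_G=13$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lie}]
The groups $\PSL_2(4)$, $\PSL_3(2)$ and $\Sp_4(2)'$ are covered by Theorem~\ref{thm:alt}(i). The nontrivial self-dual irreducible modules for $\PSL_4(2)\cong A_8$ are $D^{(7,1)}$, $D^{(6,2)}$ and the projective Steinberg module, so Proposition~\ref{prop:alt} applies. With Lemmas~\ref{lem:sz} and~\ref{lem:small}, this proves (i) and (ii). Now let $G$ be as in (iii), with $q=2^f$.

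\smallskip
\emph{Lower bound.} Let $V\in\NS(G)$, with $\End_G(V)=\F_{2^a}$, and let $W$ be the corresponding self-dual module over $\overline{\F}_2$. By Steinberg's theorems (see \cite[Section~5.4]{KL}), $W$ is uniquely a product $\bigotimes_{j=0}^{f-1}M_j^{(2^j)}$ of twists of restricted irreducible modules. (For Suzuki and Ree groups the highest weights are supported on the short simple roots.) By uniqueness, each $M_j$ is self-dual. A Frobenius twist shifts the factors cyclically, up to a graph automorphism, and $W^{(2^a)}\cong W$. So if some $M_j$ has dimension $\delta>1$, then at least $b=f/(a,f)$ of them do, and
\[
\dim_{\F_2}V=a\dim W\geq a\delta^b\geq ab\delta=\mathrm{lcm}(a,f)\,\delta\geq f\delta.
\]
By the tables of small modules in \cite{Lu}, we have $\delta\geq d$ except when $(G,\delta)$ is $({}^3D_4(q),8)$, $(\PSL_6^\pm(q),20)$ or $(E_7(q),56)$.

In the first case $M_j$ is not invariant under triality, so $a$ divides $3f$ but not $f$. Then $\mathrm{lcm}(a,f)\,\delta=24f$.

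In the other two cases, let $r\geq b$ be the number of nontrivial factors, each of dimension at least $\delta$. If $r\geq2$, then $a\dim W\geq f\delta^r/r\geq f\delta^2/2>fd$. If $r=1$, then $V=Q/Z(Q)$, where $Q$ is the unipotent radical $q^{1+20}$ or $q^{1+56}$ of the long root parabolic subgroup of $E_6^\pm(q)$ or $E_8(q)$. Here $G$ acts on $Q$ and centralises $Z(Q)$, so $V$ is split by Lemma~\ref{lem:heis}, a contradiction. Hence $2e_G\geq fd$.

\smallskip
\emph{Upper bound.} We give a nonsplit absolutely irreducible module $V$ of dimension $d$ over $\F_q$ (or of dimension $8$ over $\F_{q^3}$ for ${}^3D_4(q)$). We use Corollary~\ref{cor:c}(i),(ii) throughout. Corollary~\ref{cor:nonsplit}(i) deals with $\Sp_2(q)$ and $\Sz(q)$.

For the other symplectic and orthogonal groups, take the natural module. If $q=2$, there is a subgroup $\Omega_6^-(2)$ acting naturally on a nondegenerate $6$-space, and Corollary~\ref{cor:nonsplit}(ii) applies. If $q\geq4$, there is a subgroup $\Omega_4^+(q)$ acting naturally on a nondegenerate $4$-space. Identifying this space with $(M_2(\F_q),\det)$, we can apply Corollary~\ref{cor:nonsplit}(iii).

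The same argument works for $G_2(q)<{}^3D_4(q)$ with $q\geq4$, on the modules of dimensions $6$ and $8$. Indeed, the stabiliser in $G_2(q)$ of a split quaternion subalgebra of the octonions acts faithfully as $\Omega_4^+(q)$ on its orthogonal complement. For $F_4(q)$, take the $26$-dimensional module whose nonzero weights are the short roots. The subgroup $\Omega_8^+(q)$ generated by the long root subgroups has a natural module as an orthogonal summand.

For $\PSL_n^\pm(q)$, $E_6^\pm(q)$, $E_7(q)$ and $E_8(q)$, take the simply connected Lie algebra modulo its centre. Put $r=3$ if $q\geq4$ and $r=5$ if $q=2$, and take a subsystem subgroup $\SL_r^\pm(q)$ of the simply connected group. After extending scalars to a suitable $F$, the space $\mathfrak{sl}_r(F)$ with its trace form is a nondegenerate submodule of $V$ for this subgroup.

If $q\geq4$, choose a four-group in $\SL_2(q)$, acting on $F^3$ as $\diag(g,1)$. If $q=2$, choose a four-group in $\SL_2(4)<\Sp_4(2)<\SL_5^\pm(2)$, acting on $F^5$ as $\diag(g,g^{(2)},1)$. The map sending $x$ to $\diag(x,\tr x)$, respectively $\diag(x,0,0,\tr x)$, embeds the module of Corollary~\ref{cor:nonsplit}(iii) equivariantly and isometrically in $\mathfrak{sl}_r(F)$. So $V$ is nonsplit.

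Finally, let $G={}^2F_4(q)$ with $q\geq8$, acting on the above $26$-dimensional module. Let $\alpha_1,\dots,\alpha_4$ be the simple roots, with $\alpha_3,\alpha_4$ short. The weights in the span of $\alpha_3$ and $\alpha_4$ give a nondegenerate $8$-space. It is the module $\mathfrak{sl}_3$ for the corresponding subgroup $\SL_3$, and the root subgroups for $\pm\alpha_1$ act trivially on it. The group $G$ has a subgroup $\SL_2(q)$ embedded diagonally in the product of the root $\SL_2$ subgroups for $\alpha_1$ and $\alpha_4$. A four-group in this subgroup acts on $\mathfrak{sl}_3$ as in the previous paragraph, so $V$ is nonsplit.
\end{proof}

\end{document}
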